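\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}
\newcommand{\Mot}{\mathcal M}\newcommand{\one}{\mathbf 1}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\CatEx}{\mathrm{Cat}^{\mathrm{Ex}}_\infty}
\newcommand{\CatP}{\mathrm{Cat}^{\mathrm{perf}}_\infty}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Calk}{\mathrm{Calk}}
\newcommand{\Nil}{\mathrm{Nil}}\newcommand{\id}{\mathrm{id}}\newcommand{\gr}{\mathrm{gr}}
\newcommand{\THH}{\mathrm{THH}}\newcommand{\Wh}{\mathrm{Wh}}
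\DeclareMathOperator{\Idem}{Idem}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator*{\colim}{colim}

\title{The Fundamental Theorem of Localizing Invariants\\ in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute every Verdier-localizing invariant of a twisted polynomial and Laurent extension of a stable $\infty$-category, in any number of variables, in terms of nil-terms in one variable. The category need not be idempotent complete, and the invariant need not preserve any filtered colimit. For finitary Karoubi-localizing invariants, we show that the untwisted formula extends to all finitely generated submonoids of a lattice after dilation. In particular, Gubeladze's nilpotence conjecture holds over every ring or ring spectrum whose $NK$-groups vanish.
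\end{abstract}

\tableofcontents

\section{Introduction}

For a ring $R$, the Bass-Heller-Swan formula reads
$$K_q(R[t,t^{-1}])\cong K_q(R)\oplus K_{q-1}(R)\oplus NK_q(R)\oplus NK_q(R).$$
Saunier \cite{Sau} lifted it to stable $\infty$-categories: if $F$ is Verdier-localizing and $\C$ is idempotent complete, then
\begin{equation}\label{saunier}
F(S^1\otimes\C)\simeq F(\C)\oplus\Sigma F(\C)\oplus NF(\C)\oplus NF(\C).
\end{equation}
Kirstein and Kremer \cite{KK} proved a twisted version for Karoubi-localizing invariants. Calm\`es et al.\ \cite{HermIV} have a one-variable decomposition for Verdier-localizing functors of arbitrary Poincar\'e $\infty$-categories, whose proof also applies to stable ones.

These results do not settle the case of several variables. Iterating them produces higher nil-terms $N^kF$ which they do not compute. For a Verdier-localizing $F$, one cannot even iterate \eqref{saunier}, because $S^1\otimes\C$ need not be idempotent complete. For the K-theory of rings, Davis \cite{Dav} used Quinn's proof of the Farrell-Jones conjecture for $\Z^n$ \cite{Qui} to express $K_*(R[\Z^n])$ through $K_*(R)$ and $NK_*(R)$, with one nil-summand for each rational ray. He conjectured a similar formula for $N^nK$, which Haesemeyer and Weibel proved \cite[Section 7]{HW}. The Farrell-Jones conjecture for $\Z^n$ is also known, up to phantom objects, for Karoubi-localizing invariants preserving filtered colimits \cite{BKW,Rei}.

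Our aim is a formula in any number of twisted variables, with no hypothesis on $\C$ and none on $F$ beyond being Verdier-localizing. The proof is algebraic and does not use the Farrell-Jones conjecture.

\medskip\noindent\textbf{Notations and conventions.} We use the terminology of \cite{Sau}. We write $\CatEx$ for small stable $\infty$-categories, $\CatP$ for the idempotent-complete ones, and $\hot$ for the tensor product of $\CatP$, with unit $\one=\Sp^\omega$. Mapping spectra are denoted $\map$. Direct sums of categories consist of finitely supported families. A reduced functor from $\CatEx$ to a stable $\infty$-category of any size is \emph{Verdier-localizing} if it sends Verdier sequences to exact sequences. It is \emph{Karoubi-localizing} if it also inverts $\C\to\Idem\C$, and \emph{finitary} if its target is cocomplete and it preserves filtered colimits. For a monoid $M$, the category $BM\otimes\C$ is the semi-exact tensoring of \cite{Sau}; thus $BM\otimes\Perf(R)$ is dense in $\Perf(R[M])$.

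\medskip\noindent\textbf{Main results.} Fix $M=\N^a\times\Z^b\subset\Z^n$, with $n=a+b\geq1$. For a primitive vector $w\in M$, let $G_w$ be the group generated by the smallest face of $M$ containing $w$. Its rank is $b$ plus the number of non-zero entries among $w_1,\dots,w_a$. Let $P_r$ be the set of primitive $w\in M$ for which this rank is $r$, and let $\C_r=\bigoplus_{P_r}\C$. We also put
$$S\C=(\Sp^{\omega_1}\hot\Idem\C)/\C,\qquad NF(\C)=\cofib\big(F(\C)\to F(B\N\otimes\C)\big).$$
Here $S\C$ is the Verdier quotient, and $F(S\C)\simeq\Sigma F(\Idem\C)$.

\begin{thm}\label{A}
For every Verdier-localizing invariant $F$ and every stable $\infty$-category $\C$,
$$F(BM\otimes\C)\simeq\bigoplus_{i=0}^bF(S^i\C)^{\oplus\binom bi}\ \oplus\ \bigoplus_{r=1}^n\bigoplus_{i=0}^{r-1}NF(S^i\C_r)^{\oplus\binom{r-1}i}.$$
\end{thm}

For $M=\Z$ this is \eqref{saunier} for arbitrary $\C$, with $\Sigma F(\Idem\C)$ as second summand.

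Suppose now that $\Z^n$ acts on $\C$, and let $\C[M]$ be the twisted extension of Definition \ref{twisted}. For $w\in P_r$, choose an isomorphism $\Z\times\Z^{r-1}\cong G_w$ sending $(1,0)$ to $w$, with the same restriction to $\Z^{r-1}$ for $w$ and $-w$. These make $\Z\times\Z^{r-1}$ act on $\C_r$, summand by summand. We let $NF(\C_r)$ be the cofiber of $F(\C_r)\to F(\C_r[\N])$, where the twist comes from the factor $\Z$. It carries an action of $\Z^{r-1}$.

We will construct a Karoubi-localizing invariant $U$ such that every Verdier-localizing $F$ has the form $F(\C)=\bar F(U(\C),K_0(\C))$. Here $\bar F$ is a functor of pairs consisting of a motive and a subgroup of its $K_0$ (Theorem \ref{factor}).

\begin{thm}[Fundamental theorem in several variables]\label{B}
Let $\C$ be any stable $\infty$-category with an action of $\Z^n$.
\begin{enumerate}
\item If $F$ is Karoubi-localizing, then
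$$F(\C[M])\simeq F(\C)_{h\Z^b}\oplus\bigoplus_{r=1}^nNF(\C_r)_{h\Z^{r-1}}.$$
\item If $F$ is Verdier-localizing and $K$ is the image of $K_0(\C)$ in $K_0(U(\C)_{h\Z^b})$, then
$$F(\C[M])\simeq\bar F\big(U(\C)_{h\Z^b},K\big)\oplus\bigoplus_{r=1}^n\bar F\big(NU(\C_r)_{h\Z^{r-1}},0\big).$$
\end{enumerate}
Both equivalences are natural in $F$ and $\C$.
\end{thm}

Part (1) for $n=1$ is due to \cite{KK}. For $M=\Z^n$ and finitary $F$, it is essentially a consequence of \cite{BKW,Rei,KK}, and one could use \cite{RSW} to weaken finitariness to $\aleph_1$-finitariness. For the K-theory of rings with trivial action, it is the result of \cite{Dav,HW}. To our knowledge, part (1) in the stated generality, the twisted formula (2), and Theorem \ref{A} for $n\geq2$ are new.

The monoids $\N^a\times\Z^b$ are the only finitely generated submonoids of a lattice for which such a formula can hold (Remark \ref{sharp}). However, the obstruction disappears after dilation. Let $c=(c_1,c_2,\dots)$ be integers $\geq2$. For a submonoid $M\subset\Z^n$, put $M^c=\bigcup_k(c_1\cdots c_k)^{-1}M$, and let $\Lambda=\Z^c$. Write $N_\Lambda F(\C)$ for the cofiber of $F(\C)\to F(B\N^c\otimes\C)$.

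\begin{thm}\label{Cthm}
Let $F$ be finitary and Karoubi-localizing, $\C$ any stable $\infty$-category, and $M\subset\Z^n$ any finitely generated submonoid, with units of rank $b$. Then
$$F(BM^c\otimes\C)\simeq (B\Lambda^b)_+\otimes F(\C)\ \oplus\ \bigoplus_\rho\,(B\Lambda^{r(\rho)-1})_+\otimes N_\Lambda F(\C).$$
Here $\rho$ runs over the rays through non-zero elements of $M$, and $r(\rho)$ is the rank of the smallest face containing $\rho$.
\end{thm}

In particular $K(R[M^c])\simeq K(R)$ whenever $M$ has no non-trivial units and all the groups $NK_q(R)$, $q\in\Z$, vanish. This is Gubeladze's nilpotence conjecture. It was proved over fields of characteristic zero in \cite{Gub}, and over regular commutative rings and certain $K$-regular algebras over them in \cite{CHWW14,CHWW18}. Unlike Theorem \ref{B}, Theorem \ref{Cthm} is proved only for finitary Karoubi-localizing invariants and trivial actions.

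\medskip\noindent\textbf{Outline of the proof.} The main point is that a localizing invariant of categories with $\Z^2$-action vanishes if it kills all sums of categories induced from cyclic subgroups. For such an invariant, the one-variable theorem attaches an idempotent to each character of $\Z^2$. These idempotents are additive under the subdivision of a cone $\langle u,v\rangle$ into $\langle u,u+v\rangle$ and $\langle u+v,v\rangle$. Repeated subdivision gives the Stern-Brocot tree. Far down this tree, a pair of commuting nilpotent operators degenerates to a single one, and this forces the idempotents to vanish.

\medskip\noindent\textbf{Organisation of the article.} Section 2 defines twisted extensions and collects lemmas on infinite sums. Section 3 reduces Verdier-localizing invariants to Karoubi-localizing ones. Section 4 proves the vanishing theorem. Section 5 proves the three theorems above and draws some consequences.

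\section{Twisted tensoring of stable $\infty$-categories}

Let $G$ be an abelian group. A \emph{$G$-category} is a functor $X:BG\to\CatP$. Its colimit $X_{hG}$ is generated by the image of $X$, with mapping spectra $\bigoplus_g\map_X(x,gy)$. Induction from a subgroup $H$ is denoted $\ind_H^G$. A $G$-category is induced from $H$ exactly when it is a direct sum of subcategories permuted like $G/H$.

\begin{defi}
A $G$-category is \emph{$r$-thin} if it is a direct sum of categories induced from subgroups of rank at most $r$. It is \emph{free} if it is induced from the trivial subgroup. A \emph{$G$-invariant} is a reduced functor from $G$-categories to a stable $\infty$-category which sends Karoubi sequences to exact sequences.
\end{defi}

Direct sums, tensor products, restriction, induction and $(-)_{hG}$ preserve Karoubi sequences. The split sequence $Y\to Y^{\Delta^1}\to Y$ shows as usual that a $G$-invariant is additive on exact sequences of equivariant functors.

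\begin{defi}\label{twisted}
For a submonoid $M\subset G$, preorder $G$ by $g\leq h$ if $h-g\in M$. Let $A(M)$ be the $G$-category of compact presheaves of spectra on $(G,\leq)$, and let $a_g$ be the representable objects. If $G$ acts on $\C\in\CatEx$, we define $\C[M]$ as the smallest stable subcategory of $(A(M)\hot\Idem\C)_{hG}$ containing the objects $a_0\otimes x$, $x\in\C$.
\end{defi}

The mapping spectra between these objects are $\bigoplus_{m\in M}\map_\C(x,my)$. If the action is trivial, then $\C[M]=BM\otimes\C$, since the homotopy quotient of $(G,\leq)$ by $G$ is $BM$. We may also view $A(M)$ as compact $G$-graded $\Sph[M]$-modules, where $m$ lowers degrees by $m$.

For $G=\Z$, put $A=A(\N)$ and $\Gr=A(0)=\bigoplus_\Z\one$. The inclusion $\Gr\to A$ has an equivariant retraction $\gr$, the associated graded. Taking colimits gives a Karoubi sequence of $\Z$-categories
$$T\longrightarrow A\longrightarrow\one.$$
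Here $T$ is generated by the presheaves $t_k=\cofib(a_{k-1}\to a_k)$, concentrated at $k$. We have $\map(a_k,a_l)=0$ for $k>l$, and $\map(t_k,t_l)=0$ unless $k-l\in\{0,1\}$. For a character $\chi:G\to\Z$, we write $T_\chi,A_\chi,\Gr_\chi$ for the restrictions along $\chi$.

Since our invariants need not preserve infinite sums, we use Eilenberg swindles instead. The next two lemmas are of a known kind; compare \cite{Efi,RSW}. A \emph{filtration} of $X$ is a family $(X_k)_{k\in\Z}$ of $G$-stable thick subcategories which generate $X$ and satisfy $\map(X_k,X_l)=0$ for $k>l$. We call the $X_k$ its \emph{pieces}.

\begin{lmm}\label{filt}
For a filtration of $X$ and a $G$-invariant $E$, the map $E(\bigoplus_kX_k)\to E(X)$ is an equivalence.
\end{lmm}
\begin{proof}
For each $k$, semi-orthogonality gives an exact sequence $x_{\geq k}\to x\to x_{<k}$, functorial and equivariant in $x\in X$. Moreover $x_{\geq k}=0=x_{<-k}$ for $k\gg0$. The graded pieces $\gr_kx\in X_k$ define a retraction of $\bigoplus X_k\to X$. Put $Px=\bigoplus_{k\geq1}x_{\geq k}$ and $Qx=\bigoplus_{k<0}x_{<k}$, which are finite sums for each $x$. There are exact sequences
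$$Px\to x_{\geq0}\oplus Px\to\bigoplus_{k\geq0}\gr_kx,\qquad\bigoplus_{k<0}\gr_kx\to x_{<0}\oplus Qx\to Qx.$$
By additivity, $x\mapsto\bigoplus_k\gr_kx$ induces the identity of $E(X)$.
\end{proof}

\begin{lmm}\label{tel}
Let $X_0\to X_1\to\cdots$ be a sequence of $G$-categories, and let $s$ be the endofunctor of $\bigoplus X_k$ given by the transition functors. For every $G$-invariant $E$, the object $E(\colim X_k)$ is the cofiber of the endomorphism $1-E(s)$ of $E(\bigoplus X_k)$.
\end{lmm}
\begin{proof}
Let $Y$ be the category of sequences $x_k\in X_k$ with maps $sx_k\to x_{k+1}$ that are equivalences for $k\gg0$. Let $Y^0\subset Y$ consist of the sequences which are eventually zero. Then $Y^0\to Y\to\colim X_k$ is a Verdier sequence. Indeed, it is the colimit over $m$ of the split sequences, with quotient $X_m$, obtained by requiring equivalences for $k\geq m$.

Let $\lambda_k:X_k\to Y$ be the fully faithful left adjoint of evaluation at $k$. The sequence concentrated at $k$ with value $x$ is $\kappa_kx=\cofib(\lambda_{k+1}sx\to\lambda_kx)$. The images of the $\lambda_k$, in reverse order, form a filtration of $Y$, and those of the $\kappa_k$ form one of $Y^0$. Lemma \ref{filt} and additivity identify $E(Y^0)\to E(Y)$ with $1-E(s)$.
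\end{proof}

\begin{lmm}\label{shapiro}
Let $E$ be an $H$-invariant and $X=\ind_H^{H\times\Z^k}B$. Then the assembly map $E(X)_{h\Z^k}\to E(X_{h\Z^k})=E(B)$ is an equivalence.
\end{lmm}
\begin{proof}
By induction we may take $k=1$, so that $X=\Gr\hot B$. Let $\tau$ be the shift. Lemma \ref{filt} and additivity turn the Karoubi sequence $T\hot B\to A\hot B\to B$ into an exact sequence
$$E(X)\xrightarrow{1-\tau^{-1}}E(X)\longrightarrow E(B),$$
split by the inclusion of the zeroth summand. Hence this inclusion induces an equivalence $E(B)\to E(X)_{h\Z}$, which is a section of the assembly map.
\end{proof}

Say that $X$ is \emph{$\chi$-directed} if it is generated by thick subcategories $X_j$, $j\in\Z$, with $gX_j=X_{j+\chi(g)}$ and $\map(X_j,X_{j'})=0$ for $j>j'$. The categories $A_\chi$, $T_{-\chi}$ and $\Gr_{\pm\chi}$ are $\chi$-directed.

\begin{lmm}\label{directed}
Let $X^i$ be $\chi_i$-directed for $1\leq i\leq m$, and suppose that $\sum d_i\chi_i=0$ for some integers $d_i>0$. For any $Y$, the category $X^1\hot\cdots\hot X^m\hot Y$ has a filtration whose pieces are induced from $H=\bigcap\ker\chi_i$. Consequently, a $G$-invariant which kills the categories induced from $H$ kills all direct sums of such tensor products.
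\end{lmm}
\begin{proof}
Let the $k$-th piece be generated by the $X^1_{j_1}\hot\cdots\hot X^m_{j_m}\hot Y$ with $\sum d_ij_i=k$. It is $G$-stable. Non-zero maps from the term $(j_i)$ to the term $(j_i')$ require $j_i\leq j_i'$ for all $i$. So we have a filtration, and distinct terms in one piece are orthogonal. These terms are permuted with stabilizer $H$. For the last claim, sum the filtrations and apply Lemma \ref{filt}.
\end{proof}

\section{Verdier-localizing invariants and motives}

Let $W$ be the class of functors in $\CatP$ inverted by every Karoubi-localizing invariant. It is stable under tensor products. Let $U:\CatP\to\Mot$ be the localization at $W$, formed in a larger universe, and put $U(\C)=U(\Idem\C)$ in general. Since non-connective K-theory inverts $W$, the functor $K_0$ on $\CatP$ factors through $\Mot$.

Put $\Calk=\Idem(\Sp^{\omega_1}/\Sp^\omega)$, so that $\Idem S\C=\Calk\hot\Idem\C$. The swindle shows that Verdier-localizing invariants kill $\Sp^{\omega_1}\hot X$ and $\Ind(X)^{\omega_1}$. In particular $F(S\C)\simeq\Sigma F(\Idem\C)$ and $K_0(S\C)=0$. We will use Thomason's theorem \cite[A.3.2]{HermII}: $\C\mapsto K_0(\C)$ is a bijection from dense stable subcategories of $X\in\CatP$ to subgroups of $K_0(X)$, and $x\in\C$ if and only if $[x]\in K_0(\C)$.

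\subsection{The universal Karoubi-localizing invariant}

The following adapts a theorem of Ramzi, Sosnilo and Winges \cite{RSW}, who invert the equivalences detected by finitary invariants. The category $B$ in the proof is a form of Grayson's construction.

\begin{prop}\label{stable}
The $\infty$-category $\Mot$ is stable and $U$ is Karoubi-localizing.
\end{prop}
\begin{proof}
In $\CatP$, a pushout of a fully faithful functor is fully faithful and has the same cofiber \cite[Section 2]{RSW}. Hence, in such a pushout square, two parallel arrows lie in $W$ simultaneously. Any $f:X\to Y$ factors as
\begin{equation}\label{cyl}
X\xrightarrow{\ i\ }Y'\xrightarrow{\ p\ }Y,\qquad Y'=\{(x\in\Ind(X)^{\omega_1},\ y\in Y,\ y\to fx)\}.
\end{equation}
Here $i$ is fully faithful and $p$ is a split Verdier projection with kernel $\Ind(X)^{\omega_1}$, so $p\in W$. Thus $\CatP$ is a category of cofibrant objects, with the fully faithful functors as cofibrations. By \cite[7.5.6]{Cis}, the localization of such a category has finite colimits, and the localization functor preserves the initial object and pushouts along cofibrations. So $\Mot$ is pointed, $U$ sends Karoubi sequences to cofiber sequences, and suspension is induced by $\Calk\hot-$. It remains to show that suspension is invertible.

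Let $B\subset A\times_{\Gr}A$ be the thick subcategory generated by the diagonal objects $b_k=(a_k,a_k)$. Then $\map(b_k,b_l)$ is $\Sph\times\Sph$, $\Sph$ or $0$ according as $k<l$, $k=l$ or $k>l$. By Lemma \ref{filt}, the diagonal $A\to B$ lies in $W$. Let $T'\subset B$ be generated by the cofibers of the maps $b_{k-1}\to b_k$. The ind-object $\colim_lb_l$ is right orthogonal to $T'$, so the generator $b_0$ of $B/T'$ has endomorphisms $\colim_l\map(b_0,b_l)=\Sph\times\Sph$. We obtain a map of Karoubi sequences
$$(T\to A\to\one)\longrightarrow(T'\to B\to\one\times\one)$$
whose last component is the diagonal.

Factor $T\to T'$ as in \eqref{cyl}, and let $Z$ be the cofiber of the fully faithful part. Tensor with $X$, apply $U$, and take cofibers of the three components. This gives a natural cofiber sequence
$$U(Z\hot X)\to0\to\cofib\big(U(X)\to U(X\times X)\big).$$
The last term is $U(X)$, because $(x,y)\mapsto(x,x\oplus y)$ lies in $W$. So the commuting endofunctors of $\Mot$ induced by $Z\hot-$ and $\Calk\hot-$ are mutually inverse.
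\end{proof}

\subsection{Recovering Verdier-localizing invariants}

Fix a Verdier-localizing invariant $F$ with target $\mathcal E$. The next proof uses the Karoubi-localizing approximation of $F$, for which see also \cite{HermIV}.

\begin{lmm}\label{acyclic}
If $Q\in\CatP$ and $0\to Q$ lies in $W$, then $F(Q)=0$.
\end{lmm}
\begin{proof}
For $X\in\CatP$ we have a natural map $F(X)\simeq\Omega F(SX)\to\Omega F(\Calk\hot X)$. Define $F'(X)=\colim_k\Omega^kF(\Calk^{\hot k}\hot X)$ in $\Ind(\mathcal E)$.

For a Karoubi sequence $e=(X\to Y\to Z)$, let $d(e)$ be the total cofiber of $F(e)$. The Verdier quotient $(\Calk\hot Y)/(\Calk\hot X)$ is dense in $\Calk\hot Z$. By Thomason's theorem it contains $SZ$, since $K_0(SZ)=0$. Hence $Se\to\Calk\hot e$ factors through a Verdier sequence, and the transition map $d(e)\to\Omega d(\Calk\hot e)$ is null. It follows that $F'$ is Karoubi-localizing, so $F'(Q)=0$.

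All the groups $K_0(\Calk^{\hot k}\hot Q)$ vanish, so these categories have no proper dense stable subcategory. Therefore all transition maps are equivalences for $X=Q$, and $F(Q)\simeq F'(Q)=0$.
\end{proof}

\begin{lmm}\label{invert}
Let $f:\C\to\D$ be exact. If $\Idem f\in W$ and $K_0(f)$ is bijective, then $F(f)$ is an equivalence.
\end{lmm}
\begin{proof}
Factor $\Idem f$ as in \eqref{cyl}, and put $\D'=p^{-1}(\D)$. Then $\D'\to\D$ is a split Verdier projection with kernel $\Ind(\C)^{\omega_1}$, so it is inverted by $F$ and by $K_0$. The functor $\C\to\D'$ is fully faithful and bijective on $K_0$, and so is its idempotent completion. By Thomason's theorem, an object of $\Idem\C$ lying in $\D'$ lies in $\C$. Thus $\C\to\D'$ is a Verdier inclusion; let $Q$ be its quotient. Every Karoubi-localizing invariant kills $Q$. In particular $K_0(\Idem Q)=0$, so $Q$ is idempotent complete and Lemma \ref{acyclic} gives $F(Q)=0$.
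\end{proof}

Let $\Mot^+$ be the $\infty$-category of pairs $(X,K)$, with $X\in\Mot$ and $K\subset K_0(X)$ a subgroup. Its morphisms are those of $\Mot$ which respect the subgroups. Put $U^+(\C)=(U(\C),K_0(\C))$.

\begin{thm}\label{factor}
Every Verdier-localizing invariant $F$ factors uniquely as $\bar F\circ U^+$, and $\bar F$ preserves finite products.
\end{thm}
\begin{proof}
Thomason's theorem gives $\CatEx\simeq\CatP\times_{\Mot}\Mot^+$. The projection $\Mot^+\to\Mot$ is a cocartesian fibration, whose transport takes images of subgroups. The base change of a localization along a cocartesian fibration is the localization at the cocartesian lifts of the inverted arrows \cite[2.1.4]{Hin}. Here these lifts are the functors of Lemma \ref{invert}, which $F$ inverts. Finally, $U^+$ is essentially surjective, and both $U^+$ and $F$ preserve finite products.
\end{proof}

\section{The Stern-Brocot tree}

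\subsection{Idempotents attached to characters}

The following takes the place of the computation of the projective line in \cite{Sau}.

\begin{lmm}\label{line}
Let $\chi:G\to\Z$ be a character, and $E$ a $G$-invariant killing the categories induced from $\ker\chi$. For every $Y$, the map
$$E(A_\chi\hot Y)\oplus E(A_{-\chi}\hot Y)\to E(Y)$$
is an equivalence.
\end{lmm}
\begin{proof}
Consider the square obtained by tensoring $A_\chi\to\one$, $A_{-\chi}\to\one$ and $Y$. After applying $E$, its initial vertex is $E(A_\chi\hot A_{-\chi}\hot Y)$ and its total fiber is $E(T_\chi\hot T_{-\chi}\hot Y)$. Both vanish by Lemma \ref{directed}.
\end{proof}

Now let $G=\Z^2$, and suppose that $E$ kills $1$-thin categories. For $\chi\neq0$, let $p_\chi$ be the projection of $E(Y)$ onto $E(A_{-\chi}\hot Y)$ given by the lemma. It is natural in $Y$ and $E$, and $p_\chi+p_{-\chi}=1$. All identities between such maps are meant in the homotopy category. The boundary map
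$$\partial_\chi:E(Y)\to\Sigma E(T_\chi\hot Y)$$
kills the kernel of $p_\chi$ and is an equivalence on its image.

By naturality in $Y$, each $p_{\chi'}$ preserves the two summands of Lemma \ref{line}, so the $p_\chi$ commute. Similarly, $p_{\chi_1}p_{\chi_2}p_{\chi_3}$ factors through $E(A_{-\chi_1}\hot A_{-\chi_2}\hot A_{-\chi_3}\hot Y)$. By Lemma \ref{directed}, it vanishes when $\chi_1+\chi_2+\chi_3=0$. For independent characters $\xi,\eta$, we deduce
\begin{equation}\label{farey}
p_\xi p_\eta=p_\xi p_\eta(p_{\xi-\eta}+p_{\eta-\xi})=p_{\xi-\eta}p_\eta+p_\xi p_{\eta-\xi}.
\end{equation}

\subsection{The vanishing theorem}

Let $\xi,\eta$ be the coordinates of $\Z^2$, and put $\Nil=T_\xi\hot T_\eta$. This is the category of finitely supported presheaves of finite spectra on $(\Z^2,\leq)$. Consider the automorphisms
$$L(x,y)=(x-y,y),\qquad R(x,y)=(x,y-x).$$
They generate a free monoid $\Gamma$; write $|\varphi|$ for word length. Let $\varphi^*Y$ denote $Y$ with $g$ acting as $\varphi(g)$. The maps $L^{-1}$ and $R^{-1}$ preserve the order, so precomposition with them gives equivariant functors $r_L:\Nil\to L^*\Nil$ and $r_R:\Nil\to R^*\Nil$.

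Put $\mathcal N=\bigoplus_{\varphi\in\Gamma}\varphi^*\Nil$. Let $s:\mathcal N\to\mathcal N$ send an object $x$ of the summand $\varphi$ to the sum of $r_Lx$ in the summand $L\varphi$ and $r_Rx$ in the summand $R\varphi$.

\begin{lmm}\label{nilp}
If $E$ kills $1$-thin categories, then $1-E(s)$ is an equivalence.
\end{lmm}
\begin{proof}
Let $\mathcal N_k=\bigoplus_{|\varphi|=k}\varphi^*\Nil$. By Lemma \ref{tel}, we must show that $E(\colim\mathcal N_k)=0$.

For a submonoid $M\subset\Z^2$, let $\Nil(M)$ be the category of graded $\Sph[M]$-modules whose underlying graded spectrum is compact. With $M_\varphi=\varphi^{-1}(\N^2)$, we have $\varphi^*\Nil=\Nil(M_\varphi)$, and $r_L,r_R$ become restriction of scalars. If $M_\varphi$ has basis $(u,v)$, then its two children $M_{L\varphi},M_{R\varphi}$ have the bases $(u,u+v)$ and $(v,u+v)$, in some order. Inductively, name the basis $(u_\varphi,v_\varphi)$ so that $v_\varphi$ is the vector created last. Then $u_\varphi,v_\varphi\in\N^2$, and the coordinates of $v_\varphi$ have sum at least $|\varphi|+1$.

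Let $(M_\varphi)_+\to(\N u_\varphi)_+$ be the map of graded pointed monoids sending $v_\varphi$ to the base point. Its restriction to a child $M_{\varphi'}$ kills $v_{\varphi'}=u_\varphi+v_\varphi$, so it factors through $(\N u_{\varphi'})_+$. Restriction of scalars therefore gives a map of sequences
$$\mathcal N^0_k=\bigoplus_{|\varphi|=k}\Nil(\N u_\varphi)\longrightarrow\mathcal N_k.$$

All these Nil categories are generated by the modules $t_g$ with $\Sph$ in the single degree $g$, and all the functors between them preserve $t_g$. In the basis $(u_\varphi,v_\varphi)$, the functor $\Nil(\N u_\varphi)\to\Nil(M_\varphi)$ is $T\hot\Gr\to T\hot T$. It is thus an equivalence on $\map(t_g,t_h)$ unless $g-h\in\{v_\varphi,u_\varphi+v_\varphi\}$. For fixed $g$ and $h$, this exception does not occur when $|\varphi|$ is large. Hence $\colim\mathcal N_k^0\simeq\colim\mathcal N_k$.

Finally, $\Nil(\N u)$ is induced from $\Z u$, so $\bigoplus_k\mathcal N^0_k$ is $1$-thin. Lemma \ref{tel} gives $E(\colim\mathcal N_k^0)=0$.
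\end{proof}

\begin{prop}\label{ranktwo}
If a $\Z^2$-invariant $E$ kills $1$-thin categories, then $E(\one)=0$.
\end{prop}
\begin{proof}
The invariant $E'(Y)=E(\bigoplus_{\varphi\in\Gamma}\varphi^*Y)$ also kills $1$-thin categories. Including the summands indexed by $1$, by $L\Gamma$ and by $R\Gamma$ gives natural maps
$$j_1:E(Y)\to E'(Y),\qquad j_L:E'(L^*Y)\to E'(Y),\qquad j_R:E'(R^*Y)\to E'(Y).$$
Since $L^*A_\chi=A_{\chi L}$, we have $p_\chi j_L=j_Lp_{\chi L}$, and likewise for $R$. For $Y=\one$, the maps $j_L,j_R$ are endomorphisms of $E'(\one)$. Summation gives a map $\varepsilon:E'(\one)\to E(\one)$ with $\varepsilon j_1=1$ and $\varepsilon j_L=\varepsilon j_R=\varepsilon$. Put $p=p_\xi p_\eta$. By \eqref{farey},
\begin{equation}\label{inv}
\varepsilon p(j_L+j_R)=\varepsilon(p_{\xi-\eta}p_\eta+p_\xi p_{\eta-\xi})=\varepsilon p.
\end{equation}

Consider the double boundary map
$$\partial=\partial_\xi\partial_\eta=-\partial_\eta\partial_\xi:E'(\one)\to\Sigma^2E'(\Nil)=\Sigma^2E(\mathcal N).$$
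It kills the kernel of $p$ and is an equivalence on its image. So $\partial$ is a split epimorphism, and $\varepsilon p=\varepsilon'\partial$ for some $\varepsilon'$. We claim that
\begin{equation}\label{bdry}
\partial(j_L+j_R)=E(s)\,\partial.
\end{equation}
Precomposition with $L^{-1}$ sends $a_k\otimes t_l$ to $a_{k-l}\otimes t_l$, and it does not change colimits in the first variable. It therefore defines a map of equivariant Karoubi sequences
$$(T_\xi\hot T_\eta\to A_\xi\hot T_\eta\to T_\eta)\longrightarrow(T_{\xi-\eta}\hot T_\eta\to A_{\xi-\eta}\hot T_\eta\to T_\eta)$$
which is $r_L$ on the left and the identity on the right. Hence
$$\partial j_L=j_L\partial_{\xi-\eta}\partial_\eta=j_LE'(r_L)\partial.$$
Exchanging the two variables and using $\partial=-\partial_\eta\partial_\xi$ gives $\partial j_R=j_RE'(r_R)\partial$. The sum of these two identities is \eqref{bdry}.

By \eqref{inv} and \eqref{bdry}, we have $\varepsilon'(1-E(s))\partial=0$. Since $\partial$ is a split epimorphism, Lemma \ref{nilp} gives $\varepsilon'=0$. Thus $\varepsilon p=0$, and composing with $j_1$ shows that $p_\xi p_\eta=0$ on $E(\one)$. The same argument applies to each of the four coordinate systems $(\pm\xi,\pm\eta)$. The four idempotents $p_{\pm\xi}p_{\pm\eta}$ add up to the identity, so $E(\one)=0$.
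\end{proof}

\begin{thm}\label{vanish}
A $\Z^n$-invariant $E$ which kills $1$-thin categories is zero.
\end{thm}
\begin{proof}
Every $\Z^n$-category is $n$-thin. Let $2\leq r\leq n$, and suppose that $E$ kills $(r-1)$-thin categories. An $r$-thin category can be written $X=\bigoplus_i\ind_{H_i}^{\Z^n}X_i$, with each $H_i$ of rank exactly $r$. Choose surjections $q_i:H_i\to\Z^2$, and define a $\Z^2$-invariant by
$$E'(Y)=E\Big(\bigoplus_i\ind_{H_i}^{\Z^n}(q_i^*Y\hot X_i)\Big).$$
The preimage under $q_i$ of a cyclic subgroup has rank at most $r-1$, so $E'$ kills $1$-thin categories. Proposition \ref{ranktwo} gives $E(X)=E'(\one)=0$.
\end{proof}

\section{The Fundamental Theorem and its consequences}

\subsection{Main results}

Let $F$ be Karoubi-localizing. For a $\Z$-category $D$, the functor $\gr$ splits the map $F(D)\to F(D[\N])$. We may thus regard $NF(D)$ as a summand of $F(D[\N])$, and it maps naturally to $F(D_{h\Z})$.

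Let $\Wh(D)$ be the cofiber of the assembly map $F(D)_{h\Z}\to F(D_{h\Z})$. By Lemma \ref{shapiro}, the $\Z$-invariant $\Wh$ kills free categories. By Lemma \ref{filt}, $F(\Gr\hot D)\simeq F(A\hot D)$. So the assembly map of $A\hot D$ is $F(D)\to F(D[\N])$, and
\begin{equation}\label{NW}
NF(D)\simeq\Wh(A\hot D).
\end{equation}
In particular, $NF$ kills free categories.

Let $G=\Z^n$, and let $P$ be its set of primitive vectors. Choose isomorphisms $\beta_w:\Z\times\Z^{n-1}\to G$ with $\beta_w(1,0)=w$ and $\beta_{-w}=\beta_w\circ\iota$, where $\iota=(-1)\times\id$. For a $G$-category $X$ and $\Omega\subset P$, put $X^\Omega=\bigoplus_{w\in\Omega}\beta_w^*X$. We have natural maps
$$NF(X^P)_{h\Z^{n-1}}\to F((X^P)_{h\Z})_{h\Z^{n-1}}\to F\Big(\bigoplus_PX_{hG}\Big)\to F(X_{hG}),$$
the last of which is summation.

\begin{prop}\label{theta}
This composite and the assembly map define an equivalence
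$$\Theta:F(X)_{hG}\oplus NF(X^P)_{h\Z^{n-1}}\longrightarrow F(X_{hG}).$$
\end{prop}
\begin{proof}
For $n=1$, this is Lemma \ref{line} for $\Wh$, combined with \eqref{NW}. In general, the cofiber of $\Theta$ is a $G$-invariant, so by Theorem \ref{vanish} we may assume that $X$ is $1$-thin. Write $X=\bigoplus_\ell Y_\ell$, where $\ell$ runs over the direct summands of $G$ of rank one and $Y_\ell$ is induced from $\ell$. Choose a generator $w_\ell$ of $\ell$, and put $X'=\bigoplus_\ell\beta_{w_\ell}^*Y_\ell$. Then $X'_{h\Z^n}=X_{hG}$.

The assembly maps of $X$ and $X'$ agree. To see this, induce $Y_\ell$ along the diagonal $G\to G\times G$, restrict along $\id\times\beta_{w_\ell}$, and sum over $\ell$. This gives a $G\times\Z^n$-category $Z$ which is free for each of the two factors, with $Z_{h\Z^n}=X$ and $Z_{hG}=X'$. By Lemma \ref{shapiro}, both assembly maps are identified with that of $Z$.

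If $w\notin\ell$, then $\beta_w^*Y_\ell$ is free as a $\Z$-category. Hence $NF(X^P)\simeq NF(X')\oplus NF(\iota^*X')$, and $\Theta$ becomes the composite
$$\big(F(X')_{h\Z}\oplus NF(X')\oplus NF(\iota^*X')\big)_{h\Z^{n-1}}\to F(X'_{h\Z})_{h\Z^{n-1}}\to F(X'_{h\Z^n}).$$
The first map is an equivalence by the case $n=1$. The second is one by Lemma \ref{shapiro}, because $X'_{h\Z}$ is a free $\Z^{n-1}$-category.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) We may assume that $\C$ is idempotent complete. Let $\xi_i$ be the coordinates of $G$. Then $\Idem\C[M]=X_{hG}$ for
$$X=A_{\xi_1}\hot\cdots\hot A_{\xi_a}\hot\C.$$
For $w\in P$, let $J=\{i\leq a:w_i=0\}$, so that $G=G_w\times\Z^J$ with $G_w=\bigcap_{i\in J}\ker\xi_i$. We take $\beta_w$ to be the product of the identity of $\Z^J$ and an isomorphism $\Z\times\Z^{r-1}\cong G_w$, the chosen one when $w\in M$. We now compute the source of $\Theta$.

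By Lemma \ref{filt}, replacing each $A_{\xi_i}$ by $\Gr_{\xi_i}$ does not change $F(X)$. Lemma \ref{shapiro} then gives $F(X)_{hG}\simeq F(\C)_{h\Z^b}$. Under this equivalence, the map induced by $\C\to\C[M]$ is the canonical map $F(\C)\to F(\C)_{h\Z^b}$.

Partition $P$ into finitely many sets $\Omega$ according to the signs of $w_1,\dots,w_a$. To compute $NF(X^\Omega)$, we use \eqref{NW}, and apply Lemma \ref{directed} to the group $\Z$.
\begin{itemize}
\item If $w_i<0$ on $\Omega$, then $A$ and $\beta_w^*A_{\xi_i}$ are directed in opposite senses. Hence $NF(X^\Omega)=0$.
\item If $w_i>0$ on $\Omega$, then $A$ and $\beta_w^*T_{\xi_i}$ are directed in opposite senses. Hence we may replace $A_{\xi_i}$ by $\one$.
\item If $w_i=0$ on $\Omega$, then $\Z$ acts trivially on $\beta_w^*A_{\xi_i}$. By Lemma \ref{filt}, we may replace $A_{\xi_i}$ by $\Gr_{\xi_i}$.
\end{itemize}
So only the sets $\Omega\subset M$ contribute, and for these we may replace $X^\Omega$ by $\Gr^{\hot J}\hot\C^\Omega$. This category is induced from $\Z\times\Z^{r-1}$. Lemma \ref{shapiro} for the invariant $NF$ gives
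$$NF(X^\Omega)_{h\Z^{n-1}}\simeq NF(\C^\Omega)_{h\Z^{r-1}}.$$
Grouping the sets $\Omega$ by the value of $r$ proves (1).

(2) By Proposition \ref{stable}, part (1) applies to $U$. The group $K_0(\C[M])$ is the image of $K_0(\C)$, which lies in the first summand. Therefore
$$U^+(\C[M])\simeq(U(\C)_{h\Z^b},K)\times\prod_r(NU(\C_r)_{h\Z^{r-1}},0).$$
We conclude by Theorem \ref{factor}.
\end{proof}

For any stable $\D$ with a $\Z$-action, we have $U^+(\D[\N])\simeq U^+(\D)\times(NU(\D),0)$. Hence, for $F$ Verdier-localizing,
\begin{equation}\label{Nbar}
\bar F(NU(\D),0)\simeq NF(\D).
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
The homotopy orbits of a trivial action of $\Z^k$ on $Y$ are $\bigoplus_i(\Sigma^iY)^{\oplus\binom ki}$. In Theorem \ref{B}(2), the subgroup $K$ is then $K_0(\C)$, in the summand $i=0$. For $i\geq1$ we have $(\Sigma^iU(\C),0)=U^+(S^i\C)$. Finally $\Sigma^iNU(\C_r)\simeq NU(S^i\C_r)$, and \eqref{Nbar} applies.
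\end{proof}

\subsection{Complements on twists and nil-terms}

In one variable, the twisted formula can be written without $\bar F$.

\begin{cor}
Let $F$ be Verdier-localizing and $\alpha$ an automorphism of a stable $\C$. Let $\C'\subset\Idem\C$ consist of the objects $x$ with $x\oplus\Sigma\alpha x\in\C$. Then
$$F(\C[\Z])\simeq\cofib\big(F(\C')\to F(\C)\big)\oplus NF(\C,\alpha)\oplus NF(\C,\alpha^{-1}),$$
where the map is induced by $x\mapsto x\oplus\Sigma\alpha x$.
\end{cor}
\begin{proof}
Factor the endofunctor $\id\oplus\Sigma\alpha$ of $\Idem\C$ as in \eqref{cyl}. Then $\C'\to p^{-1}(\C)$ is a Verdier inclusion, and $p^{-1}(\C)\to\C$ is inverted by $F$ and $U^+$. The quotient has motive $\cofib(1-\alpha)=U(\C)_{h\Z}$, and its $K_0$ is the image of $K_0(\C)$. Now use Theorem \ref{B}(2) and \eqref{Nbar}.
\end{proof}

\begin{rmq}
As in \cite{KK}, the twists need not be invertible when $F$ is Karoubi-localizing. Let $\N^n$ act on $\C\in\CatP$, and let $\C_\infty$ be the telescope of $\theta=(1,\dots,1)$. This is the left Kan extension along $B\N^n\to B\Z^n$, so $\C_{h\N^n}\simeq(\C_\infty)_{h\Z^n}$. The proofs of Lemmas \ref{filt} and \ref{tel} hold for actions of monoids, so they apply to $E=F(-)_{h\N^n}$. Since $\theta$ acts on $E$ as the identity, the map $1-E(s)$ is the same as for the constant sequence. Hence $F(\C)_{h\N^n}\simeq F(\C_\infty)_{h\Z^n}$. Thus $F(\C_{h\N^n})$ is the sum of $F(\C)_{h\N^n}$ and the nil-terms of $\C_\infty$ given by Theorem \ref{B}.
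\end{rmq}

Let $N^nF(\C)$ be the total cofiber of the cube $I\mapsto F(\C[\N^I])$, for $I\subset\{1,\dots,n\}$. The following extends the formula conjectured by Davis and proved in \cite{HW}.

\begin{cor}
If $F$ is Karoubi-localizing and $\Z^n$ acts on $\C$, then $N^nF(\C)\simeq NF(\C_n)_{h\Z^{n-1}}$. Here $\C_n$ is indexed by the primitive vectors with positive entries.
\end{cor}
\begin{proof}
The cube is obtained by tensoring $\C$ with the functors $\Gr_{\xi_i}\to A_{\xi_i}$, and $\Theta$ is natural. We inspect each summand as in the proof of Theorem \ref{B}. On the assembly summand, and on the summands where $w_i=0$, the edges in direction $i$ are equivalences. If some $w_i<0$, all vertices vanish. If all $w_i>0$, only the last vertex survives.
\end{proof}

\begin{rmq}\label{sharp}
Theorem \ref{A} is sharp in two respects.

First, the infinite sums cannot be moved outside $F$. Take $F=\THH(-)^\wedge_p$, $\C=\one$ and $M=\Z^2$. Then $\Z_p$ is a retract of $\pi_0NF(\one)$. So an infinite sum of copies of $NF(\one)$ is not $p$-complete, and it cannot be a summand of the $p$-complete spectrum $F(B\Z^2\otimes\one)$.

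Second, suppose that the formula holds for a finitely generated $M\subset\Z^n$, with $F=\THH$ and $\C=\Perf(\Q)$. Then $\Q[M]$ has bounded Hochschild homology, so it is smooth by \cite{AV}. Hence $M\cong\N^a\times\Z^b$.
\end{rmq}

\subsection{The Fundamental Theorem for commutative monoids}

From now on, $F$ is finitary and Karoubi-localizing, and $\C\in\CatP$ has trivial action. Let $G=\Lambda^n$. We apply Proposition \ref{theta} to the lattices $(c_1\cdots c_k)^{-1}\Z^n$, using the same linear maps $\beta_w$ for all $k$. The maps $\Theta$ are compatible as $k$ grows. Their colimit is a natural equivalence
\begin{equation}\label{rays}
F(X_{hG})\simeq F(X)_{hG}\oplus\bigoplus_{w\in P}F_w(X),\qquad F_w(X)=N_\Lambda F(\beta_w^*X)_{h\Lambda^{n-1}},
\end{equation}
where $N_\Lambda F$ is the colimit of the nil-terms for the subgroups $(c_1\cdots c_k)^{-1}\Z$.

For a $G$-graded ring spectrum $R$, let $X(R)$ be the tensor product of $\C$ with the category of compact graded $R$-modules. Then $X(R)_{hG}=\Perf(R)\hot\C$. We abbreviate $F(R)=F(X(R)_{hG})$ and $F_w(R)=F_w(X(R))$. Thus $F_w(R)$ is a natural summand of $F(R)$.

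\begin{lmm}\label{support}
Let $M\subset G$ be a submonoid. If no positive multiple of $w$ lies in $M$, then $F_w(\Sph[M])=0$. If $M$ has no non-trivial units, then $F(X(\Sph[M]))_{hG}\simeq F(\C)$.
\end{lmm}
\begin{proof}
Let $\Z$ act through a positive multiple $w'\in G$ of $w$. Then $A\hot A(M)$ consists of presheaves on the preordered set $\Z\times G$, with $\Z$ acting by translation by $(1,w')$. By hypothesis, distinct points of an orbit are incomparable. So the orbits of isomorphism classes form a poset. Any finite set of them generates a subcategory having a filtration with free pieces. The first claim follows from \eqref{NW} and a filtered colimit. For the second, the same argument on the poset $G$ gives $F(X(\Sph[M]))\simeq\bigoplus_GF(\C)$.
\end{proof}

Both \eqref{rays} and the lemma also hold with $\Z$ in place of $\Lambda$. So for any $M\subset\Z^n$ without non-trivial units, $F(BM\otimes\C)/F(\C)$ splits as a sum over the rays of $M$. For the K-theory of commutative rings containing a field, such a decomposition is due to \cite{HW}.

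We will use the theorem of Land and Tamme \cite[Corollary 1.4]{LT}: every Karoubi-localizing invariant preserves a pullback square of ring spectra $R=R_1\times_{R_3}R_2$ for which $R_1\otimes_RR_2\to R_3$ is an equivalence. If the square is graded, each $F_w$ then preserves it too. The arguments below are inspired by the use of idempotent ideals for perfect schemes \cite{BS}, and by Vaintrob's almost toric geometry \cite{Vai}.

Let $M\subset\Z^n$ be finitely generated, with minimal face $\Phi_0$. For a face $\Phi\neq\Phi_0$, let $I_\Phi$ be the set of elements of $M^c$ in the relative interior of the cone of $\Phi$. Some translate of the saturation of $\Phi$ in $\Phi^{\mathrm{gp}}$ lies in $\Phi$. So all large multiples of an interior point of $\Phi^{\mathrm{gp}}$ lie in $\Phi$, and $I_\Phi$ consists of all the interior points of $(\Phi^{\mathrm{gp}})^c$. Put $R_\Phi=\Sph[I_\Phi\cup\{0\}]$, and let $\tilde F(R_\Phi)$ be the fiber of $F(R_\Phi)\to F(\Sph)$.

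Pick $m\in I_\Phi$, and put $m_k=m/(c_1\cdots c_k)$. Then $I_\Phi$ is the increasing union of the sets $m_k+(I_\Phi\cup\{0\})$. Hence, for every $R_\Phi$-module $V$,
\begin{equation}\label{flat}
\Sph[I_\Phi]\otimes_{R_\Phi}V\simeq\colim\big(V\xrightarrow{m_0-m_1}V\xrightarrow{m_1-m_2}\cdots\big).
\end{equation}

\begin{lmm}\label{faces}
The map $F(\Sph[\Phi_0^c])\oplus\bigoplus_{\Phi\neq\Phi_0}\tilde F(R_\Phi)\to F(\Sph[M^c])$ is an equivalence. The same holds for each $F_w$.
\end{lmm}
\begin{proof}
Let $\Delta$ be a non-empty set of faces, closed under subfaces. Let $R_\Delta$ be the quotient of $\Sph[M^c]$ in which the monomials outside these faces are set to zero. Suppose that $\Phi\neq\Phi_0$ is maximal in $\Delta$, and put $\Delta'=\Delta\setminus\{\Phi\}$. Then $R_\Phi=R_\Delta\times_{R_{\Delta'}}\Sph$. In $R_\Delta$, the elements of $I_\Phi$ kill the monomials outside $\Phi^c$. So \eqref{flat} gives $\Sph[I_\Phi]\otimes_{R_\Phi}R_\Delta\simeq\Sph[I_\Phi]$, that is, $\Sph\otimes_{R_\Phi}R_\Delta\simeq R_{\Delta'}$. By \cite{LT}, the sequence $\tilde F(R_\Phi)\to F(R_\Delta)\to F(R_{\Delta'})$ is exact. The lemma follows by induction on $\Delta$.
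\end{proof}

For a non-zero, strictly convex, rational polyhedral cone $\tau\subset(\mathbb R^n)^*$, let $\gamma_\tau$ be the open cone of vectors that are positive on $\tau\setminus0$. Put $I_\tau=\Sph[\gamma_\tau\cap G]$ and $R_\tau=\Sph[(\gamma_\tau\cap G)\cup\{0\}]$. This is the ring $R_\Phi$ of the top face of $M_\tau=\tau^\vee\cap\Z^n$.

\begin{lmm}\label{cut}
Suppose that a rational hyperplane cuts $\tau$ into two smaller cones $\tau_\pm$, with intersection $\tau_0$. Then $F_w(R_\tau)\simeq F_w(R_{\tau_+})\times_{F_w(R_{\tau_0})}F_w(R_{\tau_-})$.
\end{lmm}
\begin{proof}
By convexity, $\gamma_{\tau_+}\cap\gamma_{\tau_-}=\gamma_\tau$ and $\gamma_{\tau_+}\cup\gamma_{\tau_-}=\gamma_{\tau_0}=\gamma_{\tau_+}+\gamma_{\tau_-}$. So the four rings form a pullback square. By \eqref{flat}, $\Sph\otimes_{R_\tau}I_{\tau_\pm}=0$ and $\Sph\otimes_{R_\tau}\Sph=\Sph$. To apply \cite{LT}, it remains to show that $I_{\tau_+}\otimes_{R_\tau}I_{\tau_-}\to I_{\tau_0}$ is an equivalence.

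For $g\in G$, put $O=\gamma_{\tau_+}\cap(g-\gamma_{\tau_-})$. This is an open convex set, non-empty exactly when $g\in\gamma_{\tau_0}$. The part of weight $g$ of the bar construction is the nerve of $O\cap G$, ordered by $x<y$ if $y-x\in\gamma_\tau$. We show that this nerve has the homotopy type of $O$.

The open sets $O_x=O\cap(x+\gamma_\tau)$, for $x\in O\cap G$, are non-empty and convex. For each $z\in O$, the poset of those $x$ with $z\in O_x$ is directed, because $G$ is dense in $\mathbb R^n$. By \cite[A.3.1]{HA}, a diagram of open subsets has the whole space as homotopy colimit if, for each point, the indices of the sets containing it form a weakly contractible category. So $O$ is the homotopy colimit of the contractible spaces $O_x$, as required.
\end{proof}

\begin{prop}\label{interior}
If $w\in\gamma_\sigma$, then $F_w(R_\sigma)\to F_w(\Sph[G])$ is an equivalence.
\end{prop}
\begin{proof}
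For $0\neq\tau\subset\sigma$, let $Z(\tau)$ be the fiber of $F_w(R_\tau)\to F_w(\Sph[G])$. It is contravariant in $\tau$.

Suppose first that $\tau$ is unimodular. Then $M_\tau\cong\N^a\times\Z^b$, with $w$ in its interior. The case $w_i>0$ in the proof of Theorem \ref{B}, followed by the colimit over $k$, gives $F_w(\Sph[M_\tau^c])\simeq F_w(\Sph[G])$. By Lemmas \ref{faces} and \ref{support}, $F_w(R_\tau)\simeq F_w(\Sph[M_\tau^c])$. So $Z(\tau)=0$.

In general, choose a subdivision of $\sigma$ into a unimodular fan \cite[2.6]{Ful}. Choose a finite arrangement of rational hyperplanes such that each cone of this fan is a union of closed cells. For a union $V\subset\sigma$ of closed cells, let $Z'(V)$ be the limit of $Z(\kappa)$ over the non-zero cells $\kappa\subset V$. Then $Z'(V\cup V')\simeq Z'(V)\times_{Z'(V\cap V')}Z'(V')$.

A convex union of cells which is not a single cell is cut by a hyperplane of the arrangement. So Lemma \ref{cut} and induction on the number of cells give $Z(\tau)\simeq Z'(\tau)$ for every convex union $\tau$. Hence $Z'$ vanishes on the cones of the fan. By induction it vanishes on all their unions, and therefore $Z(\sigma)\simeq Z'(\sigma)=0$.
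\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
We compute the summands in Lemma \ref{faces}. By \eqref{rays} for the group $\Phi_0^c\cong\Lambda^b$, the first one gives $(B\Lambda^b)_+\otimes F(\C)$ and the terms for the rays of $\Phi_0$.

Let $\Phi\neq\Phi_0$ have rank $r$, and identify $\Phi^{\mathrm{gp}}$ with $\Z^r$. Then $R_\Phi=R_\sigma$, where $\sigma$ is the dual cone of $\Phi$. By \eqref{rays} and Lemma \ref{support}, $\tilde F(R_\Phi)$ is the sum of the $F_w(R_\sigma)$ over the primitive vectors $w\in\gamma_\sigma$. By Proposition \ref{interior}, each of these is
$$F_w(\Sph[\Lambda^r])=(B\Lambda^{r-1})_+\otimes N_\Lambda F(\C).$$
Every ray of $M$ lies in the relative interior of exactly one face, and the formula follows.
\end{proof}

\begin{cor}
Let $F$ be finitary and Karoubi-localizing, and suppose that $NF(\C)=0$. Let $M$ be a commutative, cancellative, torsion-free monoid without non-trivial units. Then $F(\C)\simeq F(BM^c\otimes\C)$ for every sequence $c$. In particular, if $R$ is a ring spectrum with $NK_q(R)=0$ for all $q\in\Z$, then $K_q(R)\cong K_q(R[M^c])$ for all $q$.
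\end{cor}
\begin{proof}
The monoid $M$ is a filtered union of finitely generated submonoids of lattices, and $N_\Lambda F(\C)$ is a sequential colimit of copies of $NF(\C)$. Apply Theorem \ref{Cthm}.
\end{proof}

\end{document}
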